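\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{amplification}[definition]{Amplification}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Flatness of bihamiltonian structures]{Lenard relations, Laurent series, and the flatness of bihamiltonian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

\begin{abstract}
We give a short proof of the Gelfand--Zakharevich criterion of flatness: a bihamiltonian structure of corank 1 with a nondegenerate polynomial family of Casimir functions of minimal degree has constant coefficients in suitable local coordinates. The proof uses the Frobenius theorem, the Poincar\'e lemma, and the Laurent expansion of one function. It needs neither webs, nor the classification of pairs of skewsymmetric pairings, nor the Cauchy--Kovalevskaya theorem.

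The same argument applies to several families of Casimir functions. Together with a classical theorem on equations with constant coefficients, it also gives the $C^\infty$ case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Poisson bracket of constant rank has no local invariants besides its rank and the dimension of the manifold. For two compatible brackets the picture is different. In odd dimension such pairs depend on functional parameters, and only exceptional pairs are \emph{flat}, that is, have constant coefficients in a common coordinate system.

Gelfand and Zakharevich found a way to recognize these pairs from their Casimir functions alone \cite[Theorem~3.2]{GZ00}. This criterion is the source of their results on the local geometry of Toda lattices and Lax structures.

Their proof starts from the classification of pairs of skewsymmetric pairings. It then constructs the \emph{Veronese web} of the structure, identifies this web with a web on a space of polynomials, and invokes the theorem of \cite{GZ91,GZ93} that the web determines the structure. This last theorem carries the difficulty. Its proof combines a geometric construction with a cohomological statement on overdetermined equations with variable coefficients. Remark~6.6 of \cite{GZ00} observes that the criterion needs only the case of constant coefficients, and suggests that a simpler proof may exist.

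Turiel gave another proof that the web determines the structure, valid in the $C^\infty$ case as well \cite{Tu99}; a complete account is in \cite[Theorem~3.2 and \S\S4--5]{Tu10}. He describes the web by a $(1,1)$-tensor field and solves an exterior differential system, using the Cauchy--Kovalevskaya theorem or symmetric hyperbolic systems. Zakharevich \cite{Za01} treats arbitrary corank, assuming that a suitable anti-involution is given. The later tests for flatness due to Izosimov \cite{Iz16} and Turiel \cite{Tu15} take the criterion, or the theorem on webs, as an input.

Here we construct the flat coordinates directly. The steps are:
\begin{enumerate}
\item the coefficients of the Casimir family serve as action variables, and the times of their flows as angle variables (Section~\ref{s:action});
\item the brackets of the angle variables make up a closed $2$-form, which has a primitive independent of the parameter of the pencil (Section~\ref{s:prim});
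\item subtracting this primitive from the angle variables makes both brackets constant (Section~\ref{s:proof}).
\end{enumerate}
Sections~\ref{s:action}--\ref{s:proof} contain the whole proof. Section~\ref{s:more} gives extensions, on which the proof does not depend.

The ingredients have known origins. Step (1) is the Lenard scheme \cite{Ma78,GD79}. The idea of choosing a common zero level for the angle variables appears in \cite[Remark~6.6]{GZ00}. In step (2) we solve an equation over two discs and compare the solutions on the circle. This is the standard splitting argument of twistor theory \cite{Wa77}, and it should be regarded as an elementary counterpart of the twistor approach to bihamiltonian geometry in \cite{GZ91,GZ93}. Our contribution is to apply it in the coordinates supplied by the Casimir family, where it takes a few lines and replaces the theory of webs altogether.

\section{Basic notions}

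Let $\K$ be $\R$ or $\C$. Until Section~\ref{s:more}, manifolds, brackets and functions are analytic over $\K$.

\begin{definition}
A \emph{bihamiltonian structure} on $M$ is a pair of Poisson brackets $\{,\}_1$, $\{,\}_2$ all of whose linear combinations are Poisson. We write
\[
\{,\}^\lambda=\lambda\{,\}_1+\{,\}_2 .
\]
The structure is \emph{flat} if near every point there are coordinates in which both brackets have constant coefficients. It is \emph{indecomposable} if it is not a direct product of two structures of positive dimension.
\end{definition}

\begin{definition}
The \emph{Hamiltonian mapping} of a bracket at $m\in M$ sends $dg|_m$ to the tangent vector $\{g,\cdot\}|_m$. The dimension of its kernel is the \emph{corank} at $m$. A function $g$ is \emph{Casimir} if $\{g,\cdot\}=0$.
\end{definition}

By skewsymmetry, the corank has the parity of $\dim M$. By the Frobenius theorem, a Poisson bracket of constant corank $\rho$ locally has $\rho$ independent Casimir functions.

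\begin{example}\label{ex:model}
The \emph{Kronecker structure} $\mathcal K_{2d+1}$ has coordinates $x_0,\dots,x_d$, $y_1,\dots,y_d$ and brackets
\begin{equation}\label{eq:model}
\{x_{j-1},y_j\}_1=1,\qquad \{y_j,x_j\}_2=1,\qquad 1\le j\le d.
\end{equation}
Up to skewsymmetry, these are the only nonzero brackets of coordinates. With the coordinates listed as $x_0,y_1,x_1,\dots,y_d,x_d$, this is the model used in \cite{GZ00}.

Every nonempty open subset of $\mathcal K_{2d+1}$ is indecomposable. Indeed, let $(\lambda_1,\lambda_2)\in\C^2\smallsetminus\{0\}$. The $d\times(d+1)$ matrix $\lambda_1\{y_j,x_k\}_1+\lambda_2\{y_j,x_k\}_2$ has $-\lambda_1$ and $\lambda_2$ on two adjacent diagonals. Thus it has rank $d$, and $\lambda_1\{,\}_1+\lambda_2\{,\}_2$ has corank~1. In a decomposition, one factor would have positive even dimension. At any point the Pfaffian of this combination on that factor would vanish for some $(\lambda_1,\lambda_2)\neq0$, giving corank at least~2.
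\end{example}

\section{The principal criterion}

The following two statements are Theorem~3.2 and Amplification~3.3 of \cite{GZ00}, with all hypotheses written out.\footnote{We use the numbering of the arXiv version of \cite{GZ00}.}

\begin{theorem}\label{th:main}
Consider an analytic bihamiltonian structure on $M$, $\dim M\ne0$, a point $m_0\in M$, and a family
\[
F_\lambda=\sum_{k=0}^d f_k\lambda^k
\]
with analytic coefficients $f_k$. Let $F_\lambda$ be Casimir for $\{,\}^\lambda$ whenever $\lambda$ lies in a nonempty open set $\mathcal U\subset\R$. Assume that
\begin{enumerate}
\item the covectors $dF_\lambda|_{m_0}$, $\lambda\in\mathcal U$, span a space $W$ with $\dim W\ge\frac12\dim M$;
\item for some $(\lambda_1,\lambda_2)\in\K^2$, the bracket $\{,\}_*=\lambda_1\{,\}_1+\lambda_2\{,\}_2$ does not have two independent Casimir functions on any open subset of some neighborhood of $m_0$;
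\item $d<\frac12\dim M$.
\end{enumerate}
Then $\dim M=2d+1$, and $m_0$ lies in the closure of an open set $U$ on which the structure is locally isomorphic to $\mathcal K_{2d+1}$. In particular, on $U$ it is flat and indecomposable.
\end{theorem}

\begin{amplification}\label{amp:main}
If, in addition, $\{,\}_*$ has corank 1 at $m_0$, then $U$ may be taken to contain $m_0$.
\end{amplification}

Both statements will be proved for the open set
\[
U=\{m\in M\mid df_0|_m,\dots,df_d|_m\text{ are independent, }\operatorname{corank}_m\{,\}_*\le1\}.
\]

\section{Action and angle variables}\label{s:action}

Put $f_k=0$ for $k<0$ and for $k>d$. For any function $g$, the polynomial $\{F_\lambda,g\}^\lambda$ in $\lambda$ vanishes on $\mathcal U$, so its coefficients vanish. These \emph{Lenard relations} allow us to define vector fields
\begin{equation}\label{eq:lenard}
X_k=\{f_{k-1},\cdot\}_1=-\{f_k,\cdot\}_2,\qquad k\in\mathbb Z.
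\end{equation}
Note that $X_k=0$ unless $1\le k\le d$. Each $X_k$ is Hamiltonian for both brackets, hence is a derivation of both.

\begin{lemma}\label{lm:inv}
One has $X_kf_l=0$ and $[X_k,X_l]=0$ for all $k$, $l$.
\end{lemma}

\begin{proof}
By \eqref{eq:lenard} and skewsymmetry,
\[
X_kf_l=\{f_{k-1},f_l\}_1=-X_{l+1}f_{k-1}=\{f_{l+1},f_{k-1}\}_2=X_{k-1}f_{l+1}.
\]
Repeat this until the index of $X$ is nonpositive. This gives $X_kf_l=0$, so the functions $f_k$ are in involution for both brackets. Therefore their Hamiltonian fields commute.
\end{proof}

\begin{lemma}\label{lm:rank}
The point $m_0$ is in the closure of $U$, and is in $U$ under the hypothesis of Amplification~\ref{amp:main}. The fields $X_1,\dots,X_d$ are independent on $U$, and $\dim M=2d+1$.
\end{lemma}

\begin{proof}
The space $W$ lies in the span of the $d+1$ covectors $df_k|_{m_0}$, and $\dim W>d$ by (1) and (3). So the $df_k$ are independent at $m_0$, hence near $m_0$, and
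\begin{equation}\label{eq:dim}
2d<\dim M\le2d+2.
\end{equation}
In any small neighborhood of $m_0$, the corank of $\{,\}_*$ attains its minimum on an open subset. By (2) this minimum is at most 1. This proves the first sentence of the lemma.

At a point of $U$, the Hamiltonian mapping of $\{,\}_*$ sends $df_k$ to $\lambda_1X_{k+1}-\lambda_2X_k$. Thus it maps a space of dimension $d+1$ into the span of $X_1,\dots,X_d$, and its kernel has dimension at most 1. It follows that these $d$ vectors are independent and that the corank is exactly 1. Hence $\dim M$ is odd, and \eqref{eq:dim} gives $\dim M=2d+1$.
\end{proof}

Fix $m\in U$ and put $x_k=f_k-f_k(m)$, $0\le k\le d$. By the two lemmas, $X_1,\dots,X_d$ form a commuting frame along the fibers of the submersion $x=(x_0,\dots,x_d)$. Choose a local section of $x$ through $m$, and let $y_1,\dots,y_d$ be the times of the flows of $X_1,\dots,X_d$, counted from this section. Then $(x,y)$ is a coordinate system near $m$, and $X_j=\partial/\partial y_j$.

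By \eqref{eq:lenard}, the brackets of $x_k$ with all coordinates are already those of $\mathcal K_{2d+1}$. Writing $\partial_k=\partial/\partial x_k$, we have for any functions $h$, $h'$ of $x$
\begin{equation}\label{eq:D}
\{h,h'\}^\lambda=0,\qquad \{y_j,h\}^\lambda=D_jh,\qquad\text{where } D_j=\partial_j-\lambda\partial_{j-1}.
\end{equation}

It remains to deal with the brackets $\omega_{ij}=\{y_i,y_j\}^\lambda$. They have degree at most 1 in $\lambda$. They do not depend on $y$, since $X_k$ is a derivation of the bracket and $X_ky_i$ is constant. By \eqref{eq:D}, the Jacobi identity for $y_i,y_j,y_k$ reads
\begin{equation}\label{eq:closed}
D_i\omega_{jk}+D_j\omega_{ki}+D_k\omega_{ij}=0.
\end{equation}

\section{Primitives which do not depend on the parameter}\label{s:prim}

Introduce anticommuting symbols $\theta_1,\dots,\theta_d$. By a \emph{$p$-form} we mean a homogeneous expression of degree $p$ in these symbols whose coefficients are functions of $(x,\lambda)$. Put $D=\sum_j\theta_jD_j$. The operators $D_j$ commute, so $D^2=0$. Equation~\eqref{eq:closed} says that $D\omega=0$ for $\omega=\sum_{i<j}\omega_{ij}\theta_i\theta_j$.

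We first record the Poincar\'e lemma for $D$.

\begin{lemma}\label{lm:poincare}
Let $E\subset\C$ be compact. Let $\alpha$ be a $p$-form, $p\ge1$, holomorphic near $\{0\}\times E\subset\C^{d+1}\times\C$, with $D\alpha=0$. Then $\alpha=D\beta$ for some $(p-1)$-form $\beta$ holomorphic near $\{0\}\times E$.
\end{lemma}

\begin{proof}
Substitute $x_k=s_k-\lambda s_{k+1}$, $0\le k\le d$, where $s_{d+1}=0$. For every $\lambda$ this linear substitution has determinant 1, so $(s,\lambda)$ are holomorphic coordinates. In these coordinates $D_j=\partial/\partial s_j$. Thus, with $\theta_j=ds_j$, the operator $D$ is the de~Rham differential in $s_1,\dots,s_d$, while $s_0$ and $\lambda$ are parameters.

By compactness, $\alpha$ is holomorphic on the product of a polydisc in $s$ and a neighborhood of $E$. The usual homotopy formula
\[
\beta=\sum_{j=1}^d s_j\int_0^1t^{p-1}\,\frac{\partial\alpha}{\partial\theta_j}(s_0,ts_1,\dots,ts_d,\lambda)\,dt
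\]
gives a holomorphic primitive on this product.
\end{proof}

The primitive so obtained depends on $\lambda$, whereas a coordinate change on $M$ must not. The next statement removes this dependence.

\begin{proposition}\label{pr:key}
Let $\omega=a+\lambda b$, where the coefficients of the $2$-forms $a$, $b$ are analytic functions of $x$ near $0\in\K^{d+1}$. If $D\omega=0$, then $\omega=Du$ for a $1$-form $u$ which is analytic near $0$ and does not depend on $\lambda$.
\end{proposition}

\begin{proof}
Let $\K=\C$. Lemma~\ref{lm:poincare} for the disc $|\lambda|\le1$ gives a form $u^+$ with $Du^+=\omega$. Its expansion in $\lambda$ has only exponents $\ge0$.

Put $\mu=1/\lambda$. The operator
\[
-\mu D=\sum_j\theta_j(\partial_{j-1}-\mu\partial_j)
\]
becomes $D$, with $\mu$ in place of $\lambda$, if we number the $x_k$ and the $\theta_j$ in the reverse order. It kills the form $-\mu\omega=-b-\mu a$, which is holomorphic in $\mu$. So Lemma~\ref{lm:poincare} for the disc $|\mu|\le1$ gives a form $u^-$ with $-\mu Du^-=-\mu\omega$, that is, $Du^-=\omega$. Its expansion in $\lambda$ has only exponents $\le0$.

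Near the circle $|\lambda|=1$ we have $D(u^+-u^-)=0$. Lemma~\ref{lm:poincare} for this circle gives a function $g$ with $u^+-u^-=Dg$, holomorphic on the product of a polydisc in $x$ and an annulus in $\lambda$. Split the Laurent series of $g$ in $\lambda$ as $g=g^++g^-$, where $g^+$ has exponents $\ge0$ and $g^-$ has exponents $\le-1$. Then
\begin{equation}\label{eq:split}
u^+-Dg^+=u^-+Dg^-.
\end{equation}
The operator $D$ raises exponents of $\lambda$ by 0 or 1. Hence the left side of \eqref{eq:split} has only exponents $\ge0$, and the right side has only exponents $\le0$. So both sides equal a form $u$ which does not depend on $\lambda$, and $Du=Du^+=\omega$.

If $\K=\R$, extend $a$ and $b$ holomorphically, find $u$ as above, and take its real part for real $x$. This is again a solution, because the two equations obtained from $Du=\omega$ by comparing coefficients of $\lambda$ are linear and real.
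\end{proof}

\section{Proof of the criterion}\label{s:proof}

Apply Proposition~\ref{pr:key} to the form $\omega$ constructed near $m\in U$. We obtain functions $u_1(x),\dots,u_d(x)$ with $D_iu_j-D_ju_i=\omega_{ij}$ for all $\lambda$. Put
\[
y'_j=y_j-u_j(x).
\]
Then $(x,y')$ is a coordinate system near $m$. By \eqref{eq:D},
\[
\{y'_j,x_k\}^\lambda=\{y_j,x_k\}^\lambda,\qquad
\{y'_i,y'_j\}^\lambda=\omega_{ij}-D_iu_j+D_ju_i=0 .
\]
So in these coordinates the two brackets are given by \eqref{eq:model}. Together with Lemma~\ref{lm:rank} and Example~\ref{ex:model}, this proves Theorem~\ref{th:main} and Amplification~\ref{amp:main}.\qed

\begin{remark}
The case $d=2$ shows why an analytic step is needed. Change \eqref{eq:model} by putting $\{y_1,y_2\}_1=b(x)$, with an arbitrary analytic function $b$. The result satisfies the hypotheses of Theorem~\ref{th:main}. The equation $Du=\omega$ then means that $u_j=\partial_j\varphi$, where
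\[
(\partial_1^2-\partial_0\partial_2)\varphi=b .
\]
Thus finding the flat angle variables amounts to solving the wave equation in three variables with an arbitrary right-hand side. The splitting \eqref{eq:split} solves it.
\end{remark}

\section{Several families and smooth structures}\label{s:more}

The proof used neither that there is only one Casimir family nor, outside Section~\ref{s:prim}, that the structure is analytic. We now drop both assumptions. For $C^\infty$ manifolds let $\K=\R$.

\begin{amplification}\label{amp:more}
Consider an analytic or $C^\infty$ bihamiltonian structure on $M$ and a point $m_0\in M$. Let $F_{l,\lambda}=\sum_{k=0}^{d_l}f_{l,k}\lambda^k$, $1\le l\le r$, be Casimir for $\{,\}^\lambda$ for all $\lambda$. Assume that
\begin{enumerate}
\item the covectors $df_{l,k}|_{m_0}$ span a space of dimension at least $\frac12(\dim M+r-1)$;
\item for some $(\lambda_1,\lambda_2)\in\K^2$, the bracket $\{,\}_*=\lambda_1\{,\}_1+\lambda_2\{,\}_2$ does not have $r+1$ independent Casimir functions on any open subset of some neighborhood of $m_0$;
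\item $\sum_l(2d_l+1)\le\dim M$.
\end{enumerate}
Then equality holds in (3), and $m_0$ lies in the closure of an open set $U$ on which the structure is locally isomorphic to $\prod_l\mathcal K_{2d_l+1}$. If $\{,\}_*$ has corank $r$ at $m_0$, then $U$ may be taken to contain $m_0$.
\end{amplification}

\begin{proof}
Put $n=\sum_ld_l$, and define fields $X_{l,k}$ by \eqref{eq:lenard} for each family. The computation of Lemma~\ref{lm:inv} gives $X_{l,k}f_{l',k'}=X_{l,k-1}f_{l',k'+1}$. So all the $f_{l,k}$ are in involution, and the fields commute.

By (1) and (3), the $n+r$ differentials $df_{l,k}$ are independent at $m_0$, and $2n+r\le\dim M\le2n+r+1$. Let $U$ be the set where they are independent and $\{,\}_*$ has corank at most $r$. As in Lemma~\ref{lm:rank}, $m_0$ is in the closure of $U$. On $U$ the Hamiltonian mapping sends these $n+r$ differentials into the span of the $n$ fields $X_{l,k}$, $1\le k\le d_l$. Hence the fields are independent and the corank is $r$. By parity, $\dim M=2n+r$.

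The coordinates $x_{l,k}$, $y_{l,j}$ and the form $\omega$ are now constructed as before, with $D_{l,j}=\partial_{l,j}-\lambda\partial_{l,j-1}$. In Section~\ref{s:prim}, perform the substitution $x\mapsto s$ and the reversal of order separately for each $l$. Nothing else in Sections~\ref{s:prim} and~\ref{s:proof} changes. This settles the analytic case.

In the $C^\infty$ case we need only a smooth version of Proposition~\ref{pr:key}. We use the Ehrenpreis--Malgrange theorem \cite[\S7.6]{Ho90}:
\begin{quote}
Let $A$ be a matrix of differential operators with constant coefficients, and let $w$ be a smooth vector-function on a convex open subset of $\R^N$. If $qw=0$ for every row $q$ of such operators with $qA=0$, then $Au=w$ has a smooth solution on this subset.
\end{quote}
Write $Du=a+\lambda b$ as $Au=w$, where $w=(a,b)$, on a small ball. Let $qA=0$, and let $w'$ be the Taylor polynomial of $w$ at a point $x'$, of degree at least the order of $q$. The equations $D\omega=0$ have constant coefficients and contain only first derivatives, so $w'$ satisfies them too. By the analytic case of Proposition~\ref{pr:key}, $w'=Au'$ near $x'$ for some $u'$. Hence $(qw)(x')=(qw')(x')=0$. Since $x'$ is arbitrary, the theorem gives a smooth solution $u$, and we take its real part.
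\end{proof}

\begin{remark}
Amplification~\ref{amp:more} is the statement of Conjectures~16.5 and~16.6 of \cite{GZ00}, except that on a real manifold we take $\lambda_1$, $\lambda_2$ real. We claim no priority for it. The analytic case, and the $C^\infty$ case with $r=1$, can be deduced from \cite[Theorem~3.2]{Tu10}. As far as we recall, Turiel has also treated flat webs of higher codimension in the $C^\infty$ category.
\end{remark}

\begin{thebibliography}{99}

\bibitem{GD79} I.~M.~Gelfand and I.~Ya.~Dorfman, \emph{Hamiltonian operators and algebraic structures related to them}, Funct. Anal. Appl. \textbf{13} (1979), 248--262.

\bibitem{GZ91} I.~M.~Gelfand and I.~Zakharevich, \emph{Webs, Veronese curves, and bi-Hamiltonian systems}, J. Funct. Anal. \textbf{99} (1991), 150--178.

\bibitem{GZ93} I.~M.~Gelfand and I.~Zakharevich, \emph{On the local geometry of a bi-Hamiltonian structure}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 51--112.

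\bibitem{GZ00} I.~M.~Gelfand and I.~Zakharevich, \emph{Webs, Lenard schemes, and the local geometry of bihamiltonian Toda and Lax structures}, Selecta Math. (N.S.) \textbf{6} (2000), 131--183; arXiv:math/9903080.

\bibitem{Ho90} L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem{Iz16} A.~Izosimov, \emph{Flat bi-Hamiltonian structures and invariant densities}, Lett. Math. Phys. \textbf{106} (2016); arXiv:1302.2931.

\bibitem{Ma78} F.~Magri, \emph{A simple model of the integrable Hamiltonian equation}, J. Math. Phys. \textbf{19} (1978), 1156--1162.

\bibitem{Tu99} F.-J.~Turiel, \emph{$C^\infty$-\'equivalence entre tissus de Veronese et structures bihamiltoniennes}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{328} (1999), 891--894.

\bibitem{Tu10} F.-J.~Turiel, \emph{On the local theory of Veronese webs}, arXiv:1001.3098.

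\bibitem{Tu15} F.-J.~Turiel, \emph{Flatness of generic Poisson pairs in odd dimension}, arXiv:1501.03932.

\bibitem{Wa77} R.~S.~Ward, \emph{On self-dual gauge fields}, Phys. Lett. A \textbf{61} (1977), 81--82.

\bibitem{Za01} I.~Zakharevich, \emph{Kronecker webs, bihamiltonian structures, and the method of argument translation}, Transform. Groups \textbf{6} (2001), 267--300; arXiv:math/9908034.

\end{thebibliography}

\end{document}
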